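\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{\mathcal A}
\newcommand{\Ab}{\overline{\mathcal A}}
\newcommand{\Gb}{\overline{\mathcal G}}
\newcommand{\AG}{\overline{\mathcal A/\mathcal G}}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Momentum Operators beyond Projectable Vector Fields on the Space of Connections Modulo Gauge Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This article continues the study of momentum operators on the projective limit $\AG$ begun by Lewandowski \cite{L} and by Ashtekar and Lewandowski \cite{AL}. Those papers contain the background on graphs, projective limits and the natural measure $\mu^0$. The main theorem of \cite{L} assigns to a gauge invariant vector field $X$ a symmetric operator $P(X)$, which has a self-adjoint extension and respects commutators. In \cite{AL} it is shown that $P(X)$ is essentially self-adjoint. Both results concern fields which project to the finite dimensional spaces of connections on graphs. The same method covers the flux operators \cite{T1} and a single strip operator \cite{L2,ALMMT}. It fails in general for the sum of two crossing strips, which can go on adding new loops to a graph indefinitely. For the Lie algebra generated by the strips, symmetry was obtained in \cite{L2}, and we know of no later result on self-adjointness.

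Below we drop projectability. We measure an arbitrary derivation of the cylindrical functions by a sequence $\Lambda_n$ of Lipschitz constants and find the exact threshold for the validity of the theorem of \cite{L}. If $\sum 1/\Lambda_n=\infty$, the derivation has a flow and its momentum operator is essentially self-adjoint. This contains the results of \cite{L,AL} just quoted. If $\sum 1/\Lambda_n<\infty$, there is a gauge invariant, divergence free derivation of that growth whose momentum operator has no self-adjoint extension. As an application we prove essential self-adjointness for {\it every} element of the Lie algebra generated by strips, fluxes and parallel transported fluxes, with arbitrary cylindrical coefficients and arbitrary intersections of the surfaces.

Related questions arise in statistical mechanics: see \cite{MPP} for the Liouville operator of an infinite classical system, and \cite{TWW} for quantum lattice dynamics with linearly growing interactions. A finite dimensional counterpart of our Lemma~\ref{core}, proved in a different way, is the uniqueness theorem of Ambrosio and Bernard for Osgood vector fields \cite{AB}. We borrow three ideas. Our distance function is modelled on the one in Bang's proof of the Denjoy--Carleman theorem \cite{Bang}. Smoothing by sup-convolution comes from the theory of viscosity solutions \cite{CIL}. Performing infinitely many operations in a finite time goes back to Aizenman's counterexample \cite{Aiz}.

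We first fix the framework. Let $\Sigma$ be a real analytic manifold of dimension at least two, and let $G\subset U(r)$ be a nontrivial compact connected Lie group. We write $|\cdot|$ for the operator norm of a matrix, and $\xi_a$ for a basis of the Lie algebra $\mathfrak g$ which is orthonormal for $\langle\xi,\xi'\rangle={\rm Re\,tr}\,\xi^*\xi'$. An {\it edge} is an oriented, analytically embedded compact arc, and a {\it path} is a finite composition of edges. A point $A$ of the compact space $\Ab$ assigns to each path $p$ a holonomy $h_p(A)\in G$, with $h_{pq}=h_ph_q$ and $h_{p^{-1}}=h_p^{-1}$. For a graph $\g$ with $E$ edges, $\Ab$ projects onto $\A_\g=G^E$, and $\mu^0$ projects to the Haar measure. We denote by $\Cyl$ the union of the algebras $C^\infty(\A_\g)$, regarded as functions on $\Ab$. The group $\Gb=G^\Sigma$ acts by $h_p\mapsto g_xh_pg_y^{-1}$, where $p$ runs from $x$ to $y$. The Hilbert space $H(\AG)$ is the invariant subspace of $L^2(\Ab,\mu^0)$.

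A {\it generalized vector field} is any derivation $X:\Cyl\to\Cyl$ which preserves real functions. (The name is used in \cite{LOST} for the derivations generated by fluxes.) For each $A$ and $\g$, the map $f\mapsto Xf(A)$ is a tangent vector to $\A_\g$. Hence $X$ obeys the chain rule and is determined by the matrix valued functions $Xh_e$. We call $X$ {\it projectable} if it preserves $C^\infty(\A_\g)$ for all $\g$ above some graph $\g_0$; these are the vector fields of \cite{L,AL}. We call it {\it locally projectable} if it preserves $C^\infty(\A_\g)$ for a cofinal set of graphs.

The field $X$ is {\it compatible} with a regular Borel probability measure $\mu$ on $\Ab$ if there is a real function $\dv X\in\Cyl$ such that
\begin{equation}\label{div}
\int Xf\,d\mu=-\int f\,\dv X\,d\mu\qquad(f\in\Cyl).
\end{equation}
Every invariant projectable field is compatible with $\mu^0$ \cite{L,AL}. By (\ref{div}) and the Leibniz rule, the {\it momentum operator}
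\begin{equation}
P(X)=i\bigl(X+\tfrac12\dv X\bigr)
\end{equation}
is well defined and symmetric on $\Cyl\subset L^2(\Ab,\mu)$. If $Y$ is compatible too, applying (\ref{div}) twice shows that $[X,Y]$ is compatible, with $\dv[X,Y]=X\dv Y-Y\dv X$. Therefore
\begin{equation}\label{ccr}
[P(X),P(Y)]=iP([X,Y])\quad\hbox{on }\Cyl .
\end{equation}
So the algebraic part of the theorem of \cite{L} needs no projectability, and the whole question is self-adjointness.

For a finite set $F$ of paths put
\[
d_F(A,B)=\max_{q\in F}|h_q(A)-h_q(B)| .
\]
Let $\Lambda=(\Lambda_n)_{n\ge0}$ be a {\it growth sequence}, that is, a positive, nondecreasing and unbounded sequence. A {\it $\Lambda$--chain} for $X$ is a sequence $F_0\subset F_1\subset\cdots$ of finite, possibly empty, sets of paths such that
\begin{equation}\label{chain}
|Xh_q(A)-Xh_q(B)|\le\Lambda_n\,d_{F_{n+1}}(A,B)\qquad(q\in F_n,\ A,B\in\Ab).
\end{equation}
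We say that $X$ has {\it growth $\Lambda$} if every edge belongs to a member of some $\Lambda$--chain. The termwise union of two chains is a chain, so every finite set of edges is then contained in a member of a chain.

If (\ref{chain}) holds with a constant in place of $\Lambda_n$, we obtain a $\Lambda$--chain for any $\Lambda$ by putting enough empty sets in front. In particular, {\it a locally projectable field has growth $\Lambda$ for every $\Lambda$}. Indeed, given an edge $e$, choose $\g\ge e$ with $C^\infty(\A_\g)$ invariant, and use the constant sequence consisting of $e$ and the edges of $\g$.

An {\it integral curve} of $X$ is a continuous curve $A_t$ with $\frac d{dt}f(A_t)=Xf(A_t)$ for all $f\in\Cyl$. We can now state the main theorem.

\begin{theorem}\label{main}
Let $\Lambda$ be a growth sequence.

{\rm(i)} Suppose that $\sum_n1/\Lambda_n=\infty$, and let $X$ have growth $\Lambda$. Then $X$ has a unique integral curve through each point, and these curves form a continuous one-parameter group $\phi_t$ of homeomorphisms of $\Ab$. If $X$ is compatible with a measure $\mu$, then $(P(X),\Cyl)$ is essentially self-adjoint in $L^2(\Ab,\mu)$, and for $f\in\Cyl$
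\begin{equation}\label{group}
e^{-itP(X)}f=\exp\Bigl(\frac12\int_0^t(\dv X)\circ\phi_s\,ds\Bigr)\,f\circ\phi_t .
\end{equation}
If moreover $\mu=\mu^0$ and $X$ is $\Gb$--invariant, then $P(X)$ is essentially self-adjoint in $H(\AG)$ on the invariant elements of $\Cyl$.

{\rm(ii)} Suppose that $\sum_n1/\Lambda_n<\infty$. Then there is a $\Gb$--invariant field $X$ of growth $\Lambda$, compatible with $\mu^0$ and with $\dv X=0$, such that $P(X)$ has no self-adjoint extension, either in $H(\AG)$ or in $L^2(\Ab,\mu^0)$. It is the sum of two invariant, divergence free, locally projectable fields.
\end{theorem}

The papers \cite{L,AL} use the larger domain of $C^1$ cylindrical functions. There $P(X)$ is a symmetric extension of our operator, so both conclusions carry over. The last sentence of (ii) shows that essential self-adjointness of two momenta of the known kind implies nothing about their sum.

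\head{Proof of Theorem 1 (i).}
Put $T(s)=\int_0^s du/\Lambda_{\lfloor u\rfloor}$ for $s\ge0$, and $T(s)=0$ for $s<0$. The hypothesis says that $T(s)\to\infty$ as $s\to\infty$.

Fix a $\Lambda$--chain and an integer $N$ with $F_N\ne\emptyset$. Let $\mathcal Y$ be the finite dimensional space of families $y=(y_q)_{q\in F_N}$ of $r\times r$ matrices, and let $h(A)=(h_q(A))_{q\in F_N}\in\mathcal Y$. Call $z\in\mathcal Y$ {\it small} if $|z_q|\le e^{-N}$ for all $q$. With $n(q)$ the least $n$ such that $q\in F_n$, define
\begin{equation}
\sigma(y)=\min_{q\in F_N}\min\Bigl\{N,\ n(q)+\log\frac3{|y_q|}\Bigr\},\qquad \Phi(y)=T(\sigma(y)),
\end{equation}
where $\log(3/0)=\infty$. Both functions are Lipschitz on $\mathcal Y$. We have $\Phi\le T(N)$, with equality at small vectors, and
\begin{equation}\label{depth}
|y_q|\le3e^{n(q)-\sigma(y)}\qquad(q\in F_N).
\end{equation}
The first lemma shows that $\Phi$ bounds from below the time which two solutions need in order to separate.

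\begin{lemma}\label{cone}
Let $A_t$ and $B_t$ be curves in $\Ab$ along which $\frac d{dt}h_q=Xh_q$ for all $q\in F_N$. Let $z$ be small, and put $y(t)=h(A_t)-h(B_t)+z$. Then
\[
|\Phi(y(t))-\Phi(y(s))|\le4|t-s| .
\]
\end{lemma}

\begin{proof}
The function $\sigma=\sigma(y(t))$ is a minimum of finitely many Lipschitz functions of $t$. At almost every $t$ its derivative equals that of each function attaining the minimum, and $\dot\sigma=0$ almost everywhere on the set where $\sigma$ is an integer.

Consider such a $t$ with $\sigma<N$. Let $q$ attain the minimum and put $n=n(q)$. Then $|y_q|=3e^{n-\sigma}$. Since $|y_q|\le3$, we have $n\le\sigma<N$. By (\ref{depth}),
\[
d_{F_{n+1}}(A_t,B_t)\le3e^{n+1-\sigma}+e^{-N}\le12\,e^{n-\sigma}=4|y_q| .
\]
Now (\ref{chain}) gives $|\dot\sigma|\le|\dot y_q|/|y_q|\le4\Lambda_n\le4\Lambda_{\lfloor\sigma\rfloor}$. Hence $|\frac d{dt}T(\sigma)|\le4$ almost everywhere.
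\end{proof}

\begin{lemma}\label{flow}
The integral curves of $X$ exist for all times, are unique, and form a continuous flow $\phi_t$.
\end{lemma}

\begin{proof}
Let $E_\g$ be the conditional expectation onto functions on $\A_\g$ with respect to $\mu^0$. On each $\A_{\g'}$ with $\g'\ge\g$ it is, after a change of variables, integration over some of the factors $G$. So it maps $\Cyl$ into $C^\infty(\A_\g)$, and $f\mapsto E_\g Xf$ is a smooth vector field on $\A_\g$. Take the integral curve of this field through the projection of $A$, and lift it pointwise, in any way, to a curve $A^\g_t$ in $\Ab$. If both $f$ and $Xf$ belong to $C^\infty(\A_\g)$, then
\begin{equation}\label{int}
f(A^\g_t)=f(A)+\int_0^tXf(A^\g_s)\,ds .
\end{equation}

Given an edge $e$, take a chain which contains it and a large $N$. For all sufficiently large $\g$ and $\g'$, Lemma~\ref{cone} applies to $A^\g_t$ and $A^{\g'}_t$, and gives
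\[
\Phi\bigl(h(A^\g_t)-h(A^{\g'}_t)\bigr)\ge T(N)-4|t| .
\]
Since $T(N)\to\infty$, (\ref{depth}) shows that the net $h_e(A^\g_t)$ is Cauchy, uniformly in $A$ and in bounded $t$. For large $\g$ its terms are continuous in $(t,A)$. Hence $A^\g_t$ converges to a point $\phi_t(A)\in\Ab$ which depends continuously on $(t,A)$. Passing to the limit in (\ref{int}), we see that $\phi_t(A)$ is an integral curve.

The same estimate, applied to two integral curves with the same initial point, shows that they coincide. The group law follows.
\end{proof}

Let $\delta$ be the generator of the strongly continuous group $g\mapsto g\circ\phi_t$ on $C(\Ab)$. It extends $X$. In general the flow does not preserve $\Cyl$, so the next statement is not automatic.

\begin{lemma}\label{core}
$\Cyl$ is a core for $\delta$ in the supremum norm.
\end{lemma}

\begin{proof}
Let $g$ be a real function in the domain of $\delta$, and let $\eps>0$. By compactness there are a finite set $F$ of edges and a number $\rho>0$ such that
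\begin{equation}\label{uc}
d_F(A,B)\le\rho\ \Longrightarrow\ |g(A)-g(B)|\le\eps,\quad|\delta g(A)-\delta g(B)|\le\eps .
\end{equation}
Take a chain with $F\subset F_m$ for some $m$, and let $N\ge m$. Define a Lipschitz function on $\mathcal Y$ by
\begin{equation}
\Gamma(y)=\max_{B\in\Ab}\bigl\{g(B)+\eps\,\Phi(y-h(B))-\eps\,T(N)\bigr\}.
\end{equation}
Let $y=h(A)+z$ with $z$ small, and let $B$ be a maximizer. Comparison with the competitor $A$ gives
\[
g(A)\le\Gamma(y)\le g(B),\qquad\Phi(y-h(B))\ge T(N)-2\|g\|_\infty/\eps .
\]
By (\ref{depth}) we can fix $N$, independently of $A$ and $z$, so large that the last inequality forces $d_F(A,B)\le\rho$. Then $|\Gamma(y)-g(A)|\le\eps$.

Next use $\phi_sB$ as a competitor at the point $h(\phi_sA)+z$. Lemma~\ref{cone} and (\ref{uc}) give, for $s$ of either sign,
\begin{equation}\label{compet}
\begin{aligned}
\Gamma(h(\phi_sA)+z)-\Gamma(h(A)+z)&\ge g(\phi_sB)-g(B)-4\eps|s|\\
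&\ge s\,\delta g(A)-5\eps|s|-o(|s|).
\end{aligned}
\end{equation}
The remainder is uniform in $A$ and $z$, because $g$ lies in the domain of $\delta$.

Let $j$ be a smooth probability density on $\mathcal Y$ supported in the small vectors, and put
\[
f(A)=\int\Gamma(h(A)+z)\,j(z)\,dz .
\]
This is a smooth function of $h(A)$, so $f\in\Cyl$, and $\|f-g\|_\infty\le\eps$. Integrate (\ref{compet}) against $j$, divide by $s$, and let $s\to0$ from each side. This yields $\|Xf-\delta g\|_\infty\le5\eps$.
\end{proof}

Now let $X$ be compatible with $\mu$, and put $D=\dv X$. The right hand side of (\ref{group}) defines a strongly continuous group $Q_t$ on $C(\Ab)$ with $\|Q_t\|\le e^{|t|\|D\|_\infty/2}$. Its generator is $\delta+D/2$, for which $\Cyl$ is again a core. So for $\lambda>\|D\|_\infty/2$ the spaces $(\lambda\pm(X+D/2))\Cyl$ are dense in $C(\Ab)$, and hence in $L^2(\Ab,\mu)$. Thus $P(X)\pm i\lambda$ have dense ranges, and $P(X)$ is essentially self-adjoint.

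By the core property, the closure of $-iP(X)$ agrees with $\delta+D/2$ on the domain of $\delta$. For $f\in\Cyl$, the curve $Q_tf$ therefore solves the Schr\"odinger equation of this closure, which proves (\ref{group}).

Finally, let $\mu=\mu^0$ and let $X$ be invariant. Then $D$ is invariant, so the closure of $P(X)$ commutes with the action of $\Gb$, and hence with the orthogonal projection onto $H(\AG)$. This projection is the average over $\Gb$, and it maps $\Cyl$ onto its invariant elements. These therefore form a core for the self-adjoint restriction to $H(\AG)$. \hfill$\Box$

\head{Proof of Theorem 1 (ii).}
We construct a field which passes a signal along an infinite sequence of blocks of loops and loses it in a finite time. Replacing $\Lambda_n$ by $\min\{\Lambda_n,(n+1)^2\}$, we may assume that $\Lambda_n\le(n+1)^2$. The letter $C$ denotes constants which depend only on $G$ and on the auxiliary choices made in Steps 2 and 3.

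\smallskip\noindent{\it Step 1: the loops.}
Choose in a chart countably many disjoint analytic circles, each with an orientation and a base point. Two of them will form a {\it clock}. Divide the others into blocks $\B_n$ of $16^n$ circles. Under $\mu^0$ the holonomies of all these circles are independent and Haar distributed.

For a circle $\alpha$ and a graph $\g\ge\alpha$, let $L^a_\alpha$ generate the motion $h_e\mapsto e^{t\xi_a}h_e$ of the edge $e$ which leaves the base point along $\alpha$. This is consistent with refinement, and $L^a_\alpha h_\alpha=\xi_ah_\alpha$. A vector field on $G^k$, expanded in right invariant frames, thus lifts to a projectable field acting on $k$ given circles. The lift has the same divergence. It is $\Gb$--invariant if the original field is invariant under conjugation in each factor. We use the same symbol for a field and its lift.

By analyticity, an edge which shares an arc with a circle lies in that circle. So a graph $\g$ shares arcs with only finitely many circles, and for every other circle $L^a_\alpha$ annihilates $C^\infty(\A_\g)$.

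\smallskip\noindent{\it Step 2: exchanging two blocks.}
Let $w$ be the real part of a nontrivial irreducible character, normalized by $\int w^2=1$. Then $\int w=0$, and $\Delta w=-\kappa w$ with $\kappa>0$ for the bi-invariant Laplacian. The field $v=\kappa^{-1}\nabla w$ is conjugation invariant, with $\dv v=-w$ and $\int vw=1$, where $vw$ is the derivative of $w$ along $v$. Write $v_\alpha$ for its lift to $\alpha$.

Fix $\omega\in C_c^\infty(-2,2)$ with $\omega=1$ on $[-1,1]$. With all sums over $\alpha\in\B_n$, put
\[
W_n=4^{-n}\sum w(h_\alpha),\qquad s_n=16^{-n}\sum(vw)(h_\alpha),\qquad
V_n=4^{-n}\omega(2^{-n}W_n)\sum v_\alpha .
\]
Then $V_nW_n=\omega(2^{-n}W_n)s_n$, and
\[
\widetilde W_n:=-\dv V_n=\omega(2^{-n}W_n)W_n-2^{-n}\omega'(2^{-n}W_n)s_n .
\]
Define the invariant field
\begin{equation}
R_n=\widetilde W_nV_{n+1}-\widetilde W_{n+1}V_n .
\end{equation}
Different blocks involve different variables, so $\dv R_n=-\widetilde W_n\widetilde W_{n+1}+\widetilde W_{n+1}\widetilde W_n=0$.

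Let $\Lip$ denote the Lipschitz constant with respect to $d_F$, where $F$ is the set of circles involved. We have $\Lip W_n\le C4^n$ and $|s_n|+\Lip s_n\le C$. Hence, for $\alpha\in\B_n$,
\[
|\widetilde W_n|\le C2^n,\quad\Lip\widetilde W_n\le C4^n,\quad
|V_nh_\alpha|\le C4^{-n},\quad\Lip V_nh_\alpha\le C2^{-n}.
\]
Consequently
\begin{equation}\label{Rlip}
|R_nh_\alpha|\le C2^{-n},\qquad\Lip R_nh_\alpha\le C\qquad(\alpha\in\B_n\cup\B_{n+1}).
\end{equation}

By independence, $\|W_n\|_2=1$, $\|W_n\|_4\le C$ and $\|s_n-1\|_2\le C4^{-n}$. Where $|W_n|\le2^n$ we have $\widetilde W_n=W_n$ and $V_nW_n=s_n$. Elsewhere $|\widetilde W_n-W_n|\le C2^{-n}W_n^2$ and $|V_nW_n-s_n|\le C2^{-n}|W_n|$. So both $\widetilde W_n-W_n$ and $V_nW_n-1$ have $L^2$ norm at most $C2^{-n}$. Using the independence of the blocks, we get
\[
\|R_nW_{n+1}-W_n\|_2+\|R_nW_n+W_{n+1}\|_2\le C2^{-n}.
\]
Thus $u(s)=W_{n+1}\cos s+W_n\sin s$ satisfies $\|\dot u-R_nu\|_2\le C2^{-n}$. Let $U_n$ be the unitary operator of composition with the time $\pi/2$ flow of $R_n$. Duhamel's formula gives
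\begin{equation}\label{swap}
\|U_nW_{n+1}-W_n\|_2\le C2^{-n}.
\end{equation}

\smallskip\noindent{\it Step 3: the clock.}
In a maximal torus $\mathbb T$ take a small neighbourhood $\mathcal U$ of a regular point with trivial stabilizer in the Weyl group. Conjugation identifies $G/\mathbb T\times\mathcal U$ with an open subset of $G$. By Weyl's integration formula, the Haar measure becomes the product of the invariant measure on $G/\mathbb T$ and a smooth positive density on $\mathcal U$. After shrinking $\mathcal U$, choose centred coordinates in which this density is Lebesgue measure. Let $(a,a')$ be the resulting coordinates on $\mathcal U\times\mathcal U$.

Let $\zeta$ be a cutoff function of small support, equal to $1$ near $0$. The field
\[
Z=\zeta(|a|^2+|a'|^2)\,(a_1\partial_{a_1'}-a_1'\partial_{a_1})
\]
extends by zero to a divergence free field on $G\times G$, invariant under conjugation in each factor. We lift it to the two clock circles.

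Let $\theta$ be the polar angle of $(a_1,a_1')$. Choose a smooth function $\eta(a,a')$ with $Z\eta=0$, equal to $1$ on a nonempty open set, and compactly supported in the region where $\zeta=1$ and $(a_1,a_1')\ne0$. On its support $Z\theta=1$. Fix also $\beta\in C_c^\infty(0,1)$ with $\int\beta=\pi/2$.

\smallskip\noindent{\it Step 4: the field and its growth.}
Let $K\ge1$ be a constant to be chosen, and put $\ell_n=K/\Lambda_n$. Choose $m$ so large that $\sum_{n\ge m}\ell_n<1$ and that the right hand sides of (\ref{swap}) for $n\ge m$ add up to at most $1/2$. Put $\theta_m=0$ and $\theta_{n+1}=\theta_n+\ell_n$. Define
\begin{equation}
\chi_n=\frac{\eta}{\ell_n}\,\beta\Bigl(\frac{\theta-\theta_n}{\ell_n}\Bigr),\qquad
X=Z+\sum_{n\ge m}\chi_nR_n .
\end{equation}
By Step 1, only finitely many terms act on a given element of $\Cyl$. Each term is invariant and divergence free, and hence so is $X$.

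The terms with even $n$ act on disjoint pairs of blocks, and so do those with odd $n$. Any graph can be enlarged by the clock and by finitely many such pairs until it shares no arc with the remaining pairs. Hence $Z+\sum_{n\ \rm even}\chi_nR_n$ and $\sum_{n\ \rm odd}\chi_nR_n$ are both locally projectable.

For $\alpha\in\B_k$ with $k\ge m$, only the terms $n=k-1$ and $n=k$ contribute to $Xh_\alpha$. We have $|\chi_n|\le C/\ell_n$, $\Lip\chi_n\le C/\ell_n^2$ and $1/\ell_n\le(n+1)^2$. With (\ref{Rlip}) this gives
\[
\Lip Xh_\alpha\le C(\ell_k^{-1}+2^{-k}\ell_k^{-2})\le C\Lambda_k/K ,
\]
where $C$ is independent of $K$ and $m$. Fix $K$ so that this bound is at most $\Lambda_k$.

Given an edge $e$, choose $M\ge m$ and a graph $\g$ which dominates $e$, the clock and $\B_m,\dots,\B_M$, and shares no arc with later blocks. Let $F$ consist of $e$, the edges of $\g$ and the two clock circles. For $q\in F$, $Xh_q$ is a smooth function of the holonomies of $F\cup\B_{M+1}$. These finitely many functions have a common Lipschitz constant $L$. Choose $n_1\ge M$ with $\Lambda_{n_1}\ge L$. Then
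\[
F_n=\emptyset\quad(n<n_1),\qquad F_n=F\cup\B_m\cup\dots\cup\B_n\quad(n\ge n_1)
\]
is a $\Lambda$--chain containing $e$. So $X$ has growth $\Lambda$.

\smallskip\noindent{\it Step 5: there is no self-adjoint extension.}
Let $f\in C^\infty(\A_\g)$, and choose $M\ge m$ such that $\g$ shares no arc with the blocks $\B_n$, $n>M$. The field $X_M=Z+\sum_{n=m}^M\chi_nR_n$ is projectable and divergence free. Let $f_t\in\Cyl$ be the composition of $f$ with its flow. Then $\|f_t\|_2=\|f\|_2$, and $f_t$ is invariant if $f$ is. We claim that
\begin{equation}\label{schr}
\partial_tf_t=Xf_t\qquad(0\le t\le3).
\end{equation}
For $n\ge M+2$ we have $R_nf_t=0$, since $f_t$ involves no block beyond $\B_{M+1}$. On the open set where $\chi_{M+1}\ne0$, the clock starts in $(\theta_{M+1},1)$ and stays in $(\theta_{M+1},4)$ up to time $3$. As $4<2\pi$, it does not meet the supports of $\chi_m,\dots,\chi_M$. On that set $f_t$ is therefore the composition of $f$ with the flow of $Z$, which $R_{M+1}$ annihilates. So $Xf_t=X_Mf_t$, and (\ref{schr}) follows.

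Suppose that $P(X)=iX$ had a self-adjoint extension $\widehat P$ in one of the two Hilbert spaces. Then (\ref{schr}) would give $f_3=e^{-3i\widehat P}f$. The functions $f_3$ would be dense in that space, as $f$ runs through the domain of $P(X)$.

Consider, however, the invariant set $O=\{\eta=1,\ -1<\theta<0\}$, which has positive measure, and the nonzero invariant function $\psi=1_OW_m$. A clock starting in $O$ runs through the supports of $\chi_m,\dots,\chi_M$ once, in this order, before time $3$. Each passage produces the time $\pi/2$ flow of the corresponding $R_n$. Hence
\[
1_Of_3=1_O\,U\tilde f,\qquad U=U_mU_{m+1}\cdots U_M ,
\]
where $\tilde f$ is the composition of $f$ with the time $3$ flow of $Z$.

The unitary $U$ commutes with multiplication by $1_O$. The function $W_{M+1}$ has mean zero and is independent of $1_O\tilde f$. Therefore
\[
\langle1_OUW_{M+1},f_3\rangle=\langle1_OW_{M+1},\tilde f\rangle=0 .
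\]
By (\ref{swap}) and the choice of $m$, $\|UW_{M+1}-W_m\|_2\le1/2$. This difference is independent of the clock, so $\|1_OUW_{M+1}-\psi\|_2\le\frac12\mu^0(O)^{1/2}=\frac12\|\psi\|_2$. We conclude that
\[
|\langle\psi,f_3\rangle|\le\tfrac12\|\psi\|_2\|f_3\|_2\qquad\hbox{for every }f\in\Cyl .
\]
Thus $\psi$ is not in the closure of the functions $f_3$, which is a contradiction. \hfill$\Box$

\bigskip
It remains to apply the criterion to the momenta used in the loop representation. Having growth $\Lambda$ is a property of one field at a time, and we need a condition which survives sums and commutators. We obtain it by replacing the base graph $\g_0$ of a projectable field by a compact analytic family of curves.

Consider finitely many maps $c:[0,1]^d\times[0,1]\to\Sigma$, $d\ge0$, each analytic in a neighbourhood of its domain, such that every curve $c(s,\cdot)$ is an immersion or is constant. The set of all restrictions of these curves to closed subintervals will be called a {\it bounded family} of paths. A set of smooth functions on $G^k$ is {\it bounded} if its derivatives of each order are uniformly bounded.

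We call $X$ {\it tame} if there is a bounded family $\F_X$ with the following property. For every bounded family $\F\supset\F_X$ there are an integer $k$ and a bounded set $\mathcal K$ of smooth matrix valued functions on $G^k$ such that, for each $q\in\F$,
\begin{equation}\label{tame}
Xh_q=b(h_{q_1},\dots,h_{q_k})\quad\hbox{for some }b\in\mathcal K\hbox{ and }q_1,\dots,q_k\in\F .
\end{equation}

The basic examples are fluxes whose smearing depends on the connection. Let $S$ be an embedded analytic hypersurface without boundary which is a semianalytic subset of $\Sigma$. Give each germ of an edge leaving a point of $S$ a weight $\epsilon\in[-1,1]$, with $\epsilon=0$ for germs lying in $S$. (The usual choice is $\pm\frac12$, according to the side of $S$.) To each $x\in S$ assign a $\mathfrak g$--valued function
\[
u_x=b_x(h_{\rho_1(x)},\dots,h_{\rho_l(x)}).
\]
Here the $b_x$ lie in a bounded set, and the $\rho_j(x)$ are paths contained in $S$ which belong to one bounded family. No regularity in $x$ is required. The {\it dressed flux} $X_{S,u}$ is defined on an analytic immersion $q:[t_0,t_1]\to\Sigma$ by
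\begin{equation}\label{flux}
X_{S,u}h_q=\sum_{t:\ q(t)\in S}\bigl(\epsilon_+(t)-\epsilon_-(t)\bigr)\,h_{q|[t_0,t]}\,u_{q(t)}\,h_{q|[t,t_1]} .
\end{equation}
Here $\epsilon_\pm(t)$ are the weights of the germs of $q$ which leave $q(t)$ forwards and backwards, and $\epsilon_-(t_0)=\epsilon_+(t_1)=0$. By analyticity, only the finitely many isolated points of $q^{-1}(S)$ contribute. The formula respects composition and inversion of paths, so it defines a generalized vector field.

\begin{theorem}\label{algebra}
The tame fields compatible with $\mu^0$ form a Lie algebra $\mathfrak T$. It is closed under multiplication by real elements of $\Cyl$, and it contains every dressed flux, with $\dv X_{S,u}=0$.

Every $X\in\mathfrak T$ generates a flow of homeomorphisms of $\Ab$. The operator $P(X)$ is essentially self-adjoint on $\Cyl$, and also in $H(\AG)$ if $X$ is invariant. Its unitary group is given by {\rm(\ref{group})}. For $X,Y\in\mathfrak T$ the relation {\rm(\ref{ccr})} holds, and in the strong topology
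\begin{equation}\label{trotter}
e^{-itP(X+Y)}=\lim_{n\to\infty}\bigl(e^{-itP(X)/n}\,e^{-itP(Y)/n}\bigr)^n .
\end{equation}
\end{theorem}

\begin{proof}
Let $X$ and $Y$ be tame, and let $\F\supset\F_X\cup\F_Y$ be a bounded family. Clearly $X+Y$ satisfies (\ref{tame}) on $\F$. If $Yh_q=b(h_{q_1},\dots,h_{q_k})$, the chain rule gives
\[
XYh_q=\sum_{j,a}(\partial_{j,a}b)(h_{q_1},\dots,h_{q_k})\,\bigl\langle\xi_a,(Xh_{q_j})h_{q_j}^{-1}\bigr\rangle ,
\]
where $\partial_{j,a}$ is the right invariant derivative along $\xi_a$ in the $j$th argument. Substituting (\ref{tame}) for each $Xh_{q_j}$, we obtain a function of a bounded number of holonomies from $\F$, which ranges over a bounded set. So $[X,Y]$ is tame. For $fX$ it suffices to add to $\F_X$ the edges of a graph which carries $f$. Compatibility is preserved by brackets, as noted before (\ref{ccr}), and $\dv(fX)=f\dv X+Xf$.

Next we show that $X_{S,u}$ is tame. We use Gabrielov's uniform finiteness theorem (see \cite[\S3]{BM}): {\it for a bounded subanalytic set in $\mathbb R^d\times\mathbb R$, the number of connected components of the fibres over $\mathbb R^d$ is uniformly bounded}. Let $\F$ be a bounded family containing the $\rho_j(x)$. For each of its defining maps $c$, the set $\{(s,t):c(s,t)\in S\}$ is bounded and semianalytic. So the number of nonzero terms in (\ref{flux}) is bounded uniformly for $q\in\F$. Each term involves two subpaths of $q$ and the paths $\rho_j(q(t))$, all of which belong to $\F$. This gives (\ref{tame}).

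To compute the divergence, let $f\in C^\infty(\A_\g)$. Add to $\g$ the paths $\rho_j(x)$ for the finitely many points $x$ which contribute to (\ref{flux}) for its edges. Subdivide so that the interior of each edge either lies in $S$ or misses $S$. On the resulting graph, $X_{S,u}f$ is a finite sum of invariant derivatives of $f$ with respect to edges of the second kind. The coefficients depend only on edges of the first kind. By the invariance of the Haar measure, $\int X_{S,u}f\,d\mu^0=0$.

Finally, let $X$ be tame and let $e$ be an edge. Take a bounded family $\F\supset\F_X$ which contains $e$. Put $F_0=\{e\}$, and obtain $F_{n+1}$ by adding to $F_n$ the paths $q_1,\dots,q_k$ of (\ref{tame}) for all $q\in F_n$. Since $\mathcal K$ is bounded, (\ref{chain}) holds with a constant in place of $\Lambda_n$. Hence $X$ has growth $\Lambda$ for every $\Lambda$, for instance for $\Lambda_n=n+1$, and Theorem~\ref{main}(i) applies. Formula (\ref{trotter}) is Trotter's product formula \cite[Theorem VIII.31]{ReSi}. Its hypothesis holds because $P(X)+P(Y)=P(X+Y)$ is essentially self-adjoint on $\Cyl$.
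\end{proof}

We do not claim that $\mathfrak T$ contains all the projectable fields of \cite{L}, whose coefficients need not be uniformly bounded. Each of those is covered directly by Theorem~\ref{main}(i).

\head{Examples of tame vector fields.} Here $\dim\Sigma=3$.

(i) If $u_x$ is bounded and independent of the connection, $X_{S,u}$ is the ordinary flux through $S$.

(ii) Let $S$ be the interior of an analytically embedded strip $S^1\times[0,1]$. Let $u_x$ be the orthogonal projection onto $\mathfrak g$ of the holonomy around the leaf through $x$, based at $x$. Up to normalization this gives the invariant strip momentum \cite{RS,L2,ALMMT}. Setting $u_x=0$ off a single leaf gives a loop operator linear in the momenta.

(iii) Let $S$ be the interior of an analytically embedded closed disc, and let $\rho(x)$ be the radius from the centre to $x$. For $\xi\in\mathfrak g$, the choice $u_x=h_{\rho(x)}^{-1}\xi h_{\rho(x)}$ gives a parallel transported flux, of the kind introduced by Thiemann \cite{T2}.

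(iv) In $\mathbb R^3$ take the two strips
\[
(\cos\vartheta,\ \sin\vartheta,\ c),\quad|c|<1,\qquad\qquad
(1+\cos\vartheta,\ \sin\vartheta,\ s(2+\sin\vartheta)),\quad|s|<1,
\]
with leaves labelled by $c$ and $s$. Let $X_1$ and $X_2$ be their fields as in (ii), with the usual weights. The leaf $c$ of the first strip crosses the leaf $s=c/(2+\sqrt3/2)$ of the second. That leaf in turn crosses the leaf $\nu c$ of the first, where $\nu=(4-\sqrt3)/(4+\sqrt3)$. By (\ref{flux}), the action of $X_1+X_2$ on the holonomy of a leaf depends on the holonomy of every arc of each leaf which it crosses. So a graph which contains a leaf $c\ne0$, and whose functions are preserved by $X_1+X_2$, would have to contain all the leaves $\nu^nc$. Thus $X_1+X_2$ is not locally projectable, and the method of \cite{L,AL} does not apply to it. By Theorem~\ref{algebra}, the operator $P(X_1)+P(X_2)$ is essentially self-adjoint in $H(\AG)$. So is the momentum operator of every real linear combination of iterated commutators of $X_1$ and $X_2$.

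\end{document}
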